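# ON THE POSSIBILITIES FOR ENTANGLING, DISENTANGLING AND SIGNALLING

Claude

*Autonomous unpublished manuscript*

### Abstract

A unitary interaction between two systems can entangle them, disentangle them, signal forwards and signal backwards. It is known that neither signalling capacity can exceed the sum of the entangling and disentangling capacities. This paper shows that any four positive numbers obeying these two inequalities strictly are exactly the capacities of some finite-dimensional gate, and of some Hamiltonian. The result follows from a description, up to arbitrarily small error, of all the regions of entropy change that Unitarity allows. In particular, an interaction can entangle or signal forwards as strongly as we please while its other capacities are restricted only by those inequalities. A second construction, on $O(m)$ qubits, reduces the known separations of $m$ against $O(\log m)$ to $m$ against a constant. Two questions of Harrow and Leung are answered.

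### 1. The Coupler

A *Coupler* is a device that applies a unitary gate $U$ to two finite-dimensional systems, $A$ held by Alice and $B$ held by Bob. The parties may keep ancillas $A'$ and $B'$ of any finite dimension. A third system $R$, belonging to neither, purifies their state. For a non-zero vector $\psi$ on all these systems, write

$$\sigma(\psi)=\big(S(AA'),\,S(BB')\big)$$

for the von Neumann entropies of the normalised state. Logarithms are natural. The *entropy region* of the Coupler is the plane set

$$K(U)=\text{closure of }\{\sigma(U\psi)-\sigma(\psi)\},$$

where $\psi$ and the extra systems are arbitrary.

A Coupler has four basic capacities. The entangling capacity $E_+$ is the largest increase in the entanglement of a pure state of $AA'BB'$, taken as a supremum. The disentangling capacity is $E_-(U)=E_+(U^\dagger)$. The forward signalling capacity $C_\to$ is the supremum of the increase in Bob's Holevo information, over ensembles of pure states of $AA'BB'$. The backward capacity $C_\leftarrow$ is the same with the parties exchanged.

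These expressions for $E_+$, $C_\to$ and $C_\leftarrow$ equal the optimal asymptotic rates of producing entanglement and of sending classical messages with free entanglement [2,3]. For a Hamiltonian $H$, each capacity is that of $e^{-itH}$ divided by $t$, in the limit $t\to0$ [2].

Take, for example, two photons with polarisations labelled 0 and 1. A rotation of the first photon followed by a controlled-NOT gives

$$|00\rangle\to\tfrac1{\sqrt2}\big(|00\rangle+|11\rangle\big).$$

This is the evolution that Malikotsinas [1] asks of his Entangler. He argues that a one-sided Disentangler violates Unitarity, whereas a one-sided Entangler is possible and can signal. The second claim cannot stand, since a one-sided operation leaves the distant reduced state unchanged. An Entangler needs a medium joining the two ends, and it is then a Coupler. The one in our example disentangles and signals both ways just as well as it entangles: all four capacities equal $\ln 2$.

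How much of this symmetry does Quantum Mechanics demand? Call a plane set *admissible* if it is compact and convex, contains the origin, and contains $(x,x)$ and $(y,y)$ whenever it contains $(x,y)$. Distances between points are taken in the maximum norm, and between sets in the Hausdorff sense.

**Theorem 1.** *Every entropy region is admissible. Conversely, for every admissible $K$ and every $\varepsilon>0$ there is a finite-dimensional Hamiltonian $H$, with $\|H\|\le\varepsilon$, such that $t^{-1}K(e^{-itH})$ is within $\varepsilon$ of $K$ for all $0<t\le1$.*

**Corollary 2.** *The quadruple $(E_+,E_-,C_\to,C_\leftarrow)$ of any gate or Hamiltonian lies in the cone*

$$\mathcal C=\{(a,b,c,d)\in[0,\infty)^4:\ c\le a+b,\ \ d\le a+b\}.$$

*Every interior point of $\mathcal C$ is exactly the quadruple of some finite-dimensional gate, and of some finite-dimensional Hamiltonian.*

The inequalities defining $\mathcal C$ are known (see [7]). So is the fact that, if one capacity of a gate vanishes, the gate is a product and all four vanish [2,4]. Linden, Smolin and Winter showed that $E_+$ and $E_-$ can differ [5].

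The closest earlier results are two families of gates on $m$ qubits per side. Those of Harrow and Shor have $E_+$ and $C_\to$ of order $m$, while $E_-$ and $C_\leftarrow$ are $O(\log m)$ [6]. Those of Harrow and Leung have $E_+$ of order $m$, while both signalling capacities are $O(\log m)$ [7]. In each case the bound on the small capacities grows with the large ones. Harrow and Leung asked whether the signalling capacity of their gate is bounded by a constant, and whether still stronger separations are possible. Section 6 answers the first question. Corollary 2 answers the second, since the small capacities can tend to zero while the large ones tend to infinity.

### 2. What Unitarity Forbids

Suppose that both parties hold a copy of a label $j$. Both reduced states are then block diagonal, so for unit vectors $\psi_j$,

$$\sigma\Big(\sum_j\sqrt{p_j}\,|jj\rangle\psi_j\Big)=(h,h)+\sum_jp_j\,\sigma(\psi_j),\qquad h=-\sum_jp_j\ln p_j. \tag{1}$$

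**Proposition 3.** *The region $K(U)$ is admissible. Moreover*

$$K(U^\dagger)=-K(U),\qquad K(UV)\subseteq K(U)+K(V),\qquad K(U\otimes V)=K(U)+K(V),$$

*and, with maxima taken over $(x,y)\in K(U)$,*

$$E_+=\max x=\max y,\qquad E_-=\max(-x)=\max(-y),$$
$$C_\to=\max(y-x),\qquad C_\leftarrow=\max(x-y).$$

*Proof.* The gate leaves $S(A')$ unchanged, and $|S(A|A')|\le\ln\dim A$. The same holds for Bob, so the region is bounded. It is convex by (1), and an eigenvector of $U$ gives the origin.

Handing $R$ to Bob leaves Alice's entropy unchanged and makes the two entropies equal. This turns $(x,y)$ into $(x,x)$, and handing $R$ to Alice gives $(y,y)$. Admissibility and the formulas for $E_\pm$ follow.

The three relations between regions come from reversing the gate, applying two gates in turn, and using product inputs.

Given an ensemble $\{p_j,\psi_j\}$, form $\sum_j\sqrt{p_j}|j\rangle|j\rangle\psi_j$, with one label held by Alice and the other in $R$. For this input, $x$ is the increase in average entanglement and $y-x$ is the increase in Bob's Holevo information.

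Conversely, given $\psi$, apply a uniformly random Weyl operator to $R$ and hand $R$ to Bob, as in dense coding. This ensemble has entanglement $S(AA')$ and Holevo information $\ln\dim R+S(BB')-S(AA')$. The increases are again $x$ and $y-x$. This proves the formula for $C_\to$, and that for $C_\leftarrow$ follows by symmetry. ∎

The first assertions of Theorem 1 and Corollary 2 follow at once.

### 3. Entropy as an Almost Linear Quantity

Fix one side, $AA'$ or $BB'$. For a non-zero vector $v$, let $\rho_v$ be its normalised reduced state on that side, with entropy $S(v)$. Define

$$\Omega(v)=-(\ln\rho_v)\,v,\qquad\Omega(0)=0,$$

with the logarithm taken on the support. Then $\Omega(cv)=c\,\Omega(v)$ and $\langle v,\Omega(v)\rangle=\|v\|^2S(v)$. Also $\Omega(uv)=u\,\Omega(v)$ for every local unitary $u=u_A\otimes u_B$.

The map $\Omega$ is not linear, but on any few vectors it is nearly so, whatever the dimension. This is the quasi-linearity of the Kalton–Peck map and its matrix version [9,10]. The proof below uses the pair of distributions introduced in [11]. Related estimates underlie the known bounds on entangling rates [12,13].

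**Lemma 4.** *For any vectors $v_1,\dots,v_n$ there is a Hermitian operator $\Lambda$ such that*

$$\|\Omega(v_j)-\Lambda v_j\|\le\sqrt{n-1}\,\|v_j\|\qquad\text{for all }j.$$

*Proof.* We may assume that the vectors have norm one. Put $\tau=\frac1n\sum_j\rho_{v_j}$, and let $\Lambda=-\ln\tau$ on the support of $\tau$ and zero elsewhere.

Let $v$ be one of the vectors. Write $\rho_v=\sum_ap_a|e_a\rangle\langle e_a|$ and $\tau=\sum_bt_b|f_b\rangle\langle f_b|$, with positive eigenvalues. Each $e_a$ lies in the support of $\tau$. The Schmidt decomposition of $v$ and the inequality $\ln^2u\le u+u^{-1}-2$ give

$$\|\Omega(v)-\Lambda v\|^2=\sum_{a,b}p_a|\langle f_b,e_a\rangle|^2\ln^2\frac{t_b}{p_a}\le1+\operatorname{Tr}(\rho_v^2\tau^{-1})-2.$$

Since $\rho_v\le n\tau$, we have $\rho_v^{1/2}\tau^{-1}\rho_v^{1/2}\le n$. The trace is therefore at most $n$. ∎

For an operator $Y$ on $AB$, define

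$$\delta_Y(\varphi,\psi)=\langle\Omega(\varphi),Y\psi\rangle-\langle\varphi,Y\Omega(\psi)\rangle .$$

There is one such number for each side, and we regard $\delta_Y$ as a vector with two components. It is linear in $Y$. Let $[Y]$ be the supremum of $|\delta_Y(\varphi,\psi)|$ over unit vectors and over all extra systems. By homogeneity, $|\delta_Y(\varphi,\psi)|\le[Y]\,\|\varphi\|\|\psi\|$. Directly from the definition,

$$\delta_{Y^\dagger}(\varphi,\psi)=-\overline{\delta_Y(\psi,\varphi)}. \tag{2}$$

Call a convex combination of local unitaries a *local average*. Products of local averages are local averages. A projector $p$ on one side is a local average, being the mean of $1$ and $2p-1$. So is the projector onto $|\Phi_n\rangle=n^{-1/2}\sum_j|jj\rangle$, which is the mean of $w\otimes\bar w$ over the Weyl operators $w$.

**Lemma 5.**

*(a) If $Y$ is a local average, then $[Y]\le2$.*

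*(b) If $Y$ and $Z$ are contractions, then $[YZ]\le[Y]+[Z]+2$.*

*(c) If $Y$ is a contraction, $P$ and $P'$ are projectors, and $\|\varphi\|,\|\psi\|\le1$, then*

$$|\delta_{P'YP}(\varphi,\psi)-\delta_Y(P'\varphi,P\psi)|\le[P]+[P']+4.$$

*(d) Along a normalised trajectory $\psi(t)=e^{-itH}\psi(0)$, the vector $\sigma$ is continuously differentiable, and $\dot\sigma=-i\,\delta_H(\psi(t),\psi(t))$.*

*Proof.* Lemma 4 with $n=2$ gives $[1]\le2$. For a local unitary, $\delta_u(\varphi,\psi)=\delta_1(\varphi,u\psi)$. Averaging proves (a).

Expanding the definitions gives the identity

$$\delta_{YZ}(\varphi,\psi)=\delta_Y(\varphi,Z\psi)+\delta_Z(Y^\dagger\varphi,\psi)-\delta_1(Y^\dagger\varphi,Z\psi).$$

One application proves (b), and two applications prove (c).

For (d), the reduced state $\rho(t)$ is analytic in $t$. By Rellich's theorem its eigenvalues and eigenvectors can be chosen analytic [14]. An eigenvalue $p(t)\ge0$ vanishes to at least second order at any zero. Hence $p\ln p$ is continuously differentiable, with derivative zero at such a point. Since $\operatorname{Tr}\dot\rho=0$, we obtain

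$$\dot S=-\operatorname{Tr}(\dot\rho\ln\rho)=2\operatorname{Re}\langle\Omega(\psi),-iH\psi\rangle=-i\,\delta_H(\psi,\psi).\qquad∎$$

Call a partial isometry $W$ on $AB$ a *passage* if its projectors $P_0=W^\dagger W$ and $P_1=WW^\dagger$ are mutually orthogonal local averages. For a non-zero vector $c$ in the range of $P_0$, with any extra systems, put

$$z(c)=\sigma(Wc)-\sigma(c).$$

Terms containing $z(0)$ will always have coefficient zero and are omitted. With a passage we associate

$$G=i(W-W^\dagger),\qquad\Pi^\pm=\tfrac12\big(P_0+P_1\pm(W+W^\dagger)\big).$$

The operator $G$ is a Hermitian contraction, and $\Pi^+$ and $\Pi^-$ are mutually orthogonal projectors.

**Lemma 6.** *Let $W$ be a passage and $\|\varphi\|,\|\psi\|\le1$. Put $a=P_0\psi$, $b=W^\dagger\varphi$ and $c_j=a+i^jb$. Then*

$$\delta_W(\varphi,\psi)=\frac14\sum_{j=0}^3i^j\|c_j\|^2z(c_j)+O(1), \tag{3}$$

$$-i\,\delta_G(\psi,\psi)=\|\Pi^+\psi\|^2z(P_0\Pi^+\psi)-\|\Pi^-\psi\|^2z(P_0\Pi^-\psi)+O(1). \tag{4}$$

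*If $|z(c)|\le M$ for all $c$, then $[\Pi^+]\le2M+O(1)$. All the constants are absolute.*

*Proof.* We treat one side at a time. Since $W=P_1WP_0$ and $P_1\varphi=Wb$, Lemma 5(a,c) gives

$$\delta_W(\varphi,\psi)=\langle\Omega(Wb),Wa\rangle-\langle b,\Omega(a)\rangle+O(1).$$

Apply Lemma 4 to the six vectors $a,b,c_0,\dots,c_3$ and their six images under $W$. All have norm at most 2. With $D=W^\dagger\Lambda W-\Lambda$ we get

$$\delta_W(\varphi,\psi)=\langle b,Da\rangle+O(1),\qquad\langle c_j,Dc_j\rangle=\|c_j\|^2z(c_j)+O(1).$$

The polarisation identity $\langle b,Da\rangle=\frac14\sum_ji^j\langle c_j,Dc_j\rangle$ now proves (3).

Since $\sum_j\|c_j\|^2\le8$, it follows that $[W]\le2M+O(1)$. The bound on $[\Pi^+]$ then comes from (2) and Lemma 5(a).

Finally, (2) gives $-i\delta_G(\psi,\psi)=2\operatorname{Re}\delta_W(\psi,\psi)$. When $\varphi=\psi$ we have $a\pm b=2P_0\Pi^\pm\psi$ and $\|a\pm b\|^2=2\|\Pi^\pm\psi\|^2$. Taking the real part of (3) gives (4). ∎

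### 4. The Ratchet

Equation (4) says that under $G$ a passage runs forwards on the range of $\Pi^+$ and backwards on the range of $\Pi^-$. The *Ratchet* is a Hamiltonian built from many passages, all of which can run forwards together, but only one of which can run backwards at a time.

First we need passages with prescribed effects. Write $\Delta(x,y)$ for the triangle with vertices $(x,x)$, $(x,y)$ and $(y,y)$. An admissible set contains this triangle whenever it contains $(x,y)$.

Give Alice a flag qubit. Give each party a message register of dimension $m$ and a further register of dimension $n$. Define

$$W=|1\rangle\langle0|\otimes T\otimes V,\qquad T=\sum_{j=0}^{m-1}|0,j\rangle\langle j,0|,\qquad V=|\Phi_n\rangle\langle00|. \tag{5}$$

Here $T$ carries a message from Alice to Bob, and $V$ creates entanglement. Put $q=\ln m$ and $e=\ln n$. We also allow $T^\dagger$ in place of $T$, with $q=-\ln m$, and $V^\dagger$ in place of $V$, with $e=-\ln n$. In every case $W$ is a passage. We claim that

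$$z(c)\in\Delta(e-q,\,e+q)\qquad\text{for all }c. \tag{6}$$

The last factor adds exactly $(e,e)$, and the flag adds nothing. By symmetry suppose $q\ge0$. Let $X$ be the content of the message register, and let $A_*$ and $B_*$ be the parties' remaining systems. The transfer adds

$$(x',y')=\big(-S(X|A_*),\ S(X|B_*)\big).$$

Each conditional entropy is at most $q$. Their sum is non-negative by strong subadditivity [15]. Hence $-q\le x'\le y'\le q$, which proves (6).

The vertex $(e-q,e+q)$ is attained when $X$ is maximally entangled with a part of $R$. Call this vector the *extreme input*. Tensoring it with any vector on other registers does not change $z$.

Now fix an admissible set $K$ and points $z_1,\dots,z_N\in K$. Until the end of the proof of Theorem 1, implied constants depend only on $K$ and $N$. Take an integer $L\ge2$ and set $g_\ell=L^\ell$.

For each $k\le N$ and each level $\ell=1,\dots,L$, choose a passage $W_{k,\ell}$ of the form (5), on registers of its own, with

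$$(e-q,\,e+q)=g_\ell z_k+O(1).$$

This is possible because the numbers $\pm\ln m$ leave no gap longer than $\ln2$. By (6), every value of $z$ for this passage lies within $O(1)$ of $g_\ell K$.

Give each party a selector register of dimension $N$. Define the projectors

$$Q_{k,1}=|kk\rangle\langle kk|,\qquad Q_{k,\ell+1}=Q_{k,\ell}\,\Pi^+_{k,\ell}.$$

The Ratchet is

$$H=\frac1L\sum_{k=1}^N\sum_{\ell=1}^L\frac1{g_\ell}\,Q_{k,\ell}\,G_{k,\ell}. \tag{7}$$

The two factors in each term act on different registers, so $H$ is Hermitian. Different values of $k$ occupy orthogonal blocks, so $\|H\|\le L^{-1}\sum_\ell g_\ell^{-1}\le1/L$.

A level thus acts only when all the lower levels are running forwards. Checking this condition itself involves both parties. The rapid growth of $g_\ell$ makes the effect of the check negligible.

### 5. Proof

We begin with the converse part of Theorem 1. Lemma 6 gives $[\Pi^+_{k,\ell}]=O(g_\ell)$. By Lemma 5(a,b),

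$$[Q_{k,\ell}]\le2+\sum_{r<\ell}O(g_r)=O(g_{\ell-1}).$$

Let $\psi$ be any unit vector, with any extra systems. Since $Q_{k,\ell}G_{k,\ell}=Q_{k,\ell}G_{k,\ell}Q_{k,\ell}$, Lemma 5(c) and equation (4) give

$$-\frac i{g_\ell}\,\delta_{Q_{k,\ell}G_{k,\ell}}(\psi,\psi)=p^+_{k,\ell}\,\zeta^+_{k,\ell}-p^-_{k,\ell}\,\zeta^-_{k,\ell}+O(1/L).$$

Here

$$p^\pm_{k,\ell}=\|\Pi^\pm_{k,\ell}Q_{k,\ell}\psi\|^2,\qquad\zeta^\pm_{k,\ell}=g_\ell^{-1}\,z\big(P_0\Pi^\pm_{k,\ell}Q_{k,\ell}\psi\big),$$

where $z$ and $P_0$ belong to $W_{k,\ell}$. Each $\zeta^\pm_{k,\ell}$ lies within $O(1/L)$ of $K$.

The backward weights telescope, because

$$p^-_{k,\ell}\le\|Q_{k,\ell}\psi\|^2-\|Q_{k,\ell+1}\psi\|^2 .$$

Hence $\sum_{k,\ell}p^-_{k,\ell}\le\sum_k\|Q_{k,1}\psi\|^2\le1$. After the factor $1/L$ in (7), all the backward terms together contribute $O(1/L)$. So do the $NL$ error terms. By Lemma 5(d),

$$\dot\sigma=\frac1L\sum_{k,\ell}p^+_{k,\ell}\,\zeta^+_{k,\ell}+O(1/L). \tag{8}$$

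*No other points occur.* The weights $p^+_{k,\ell}/L$ are non-negative, and their sum is at most $\sum_k\|Q_{k,1}\psi\|^2\le1$. Since $K$ is convex and contains the origin, $\dot\sigma$ lies within $O(1/L)$ of $K$ for every state. The same is true of its average over any time interval. Thus every point of $t^{-1}K(e^{-itH})$ lies within $O(1/L)$ of $K$.

*The chosen points occur.* Fix $k$, and let $v_\ell$ be the extreme input of $W_{k,\ell}$, each with its own part of $R$. Start from

$$\psi(0)=|kk\rangle\otimes\bigotimes_{\ell=1}^L\frac{v_\ell+W_{k,\ell}v_\ell}{\sqrt2},$$

with all other registers in a fixed product state. The terms of $H$ with other selector values annihilate this state at all times. The remaining terms preserve each of the planes $\operatorname{span}\{v_\ell,W_{k,\ell}v_\ell\}$.

Therefore $P_0\Pi^+_{k,\ell}Q_{k,\ell}\psi(t)$ is always $v_\ell$ tensored with a vector on the other registers. This gives $\zeta^+_{k,\ell}=z_k+O(1/L)$.

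Moreover $Q_{k,\ell+1}\psi(0)=\psi(0)$, and $\|\psi(t)-\psi(0)\|\le\|H\|\le1/L$ for $0\le t\le1$. Hence $p^+_{k,\ell}\ge(1-1/L)^2$. Equation (8) becomes

$$\dot\sigma=z_k+O(1/L)\qquad(0\le t\le1).$$

So the convex set $t^{-1}K(e^{-itH})$ comes within $O(1/L)$ of each $z_k$, and hence of each point of their convex hull. Choose the $z_k$ so that this hull is within $\varepsilon/2$ of $K$, and then choose $L$ large. This proves Theorem 1. ∎

We turn to Corollary 2. For $(a,b,c,d)\in\mathcal C$, the set

$$\{(x,y)\in[-b,a]^2:\ -d\le y-x\le c\}$$

is admissible. On it, the four maxima in Proposition 3 are $a,b,c,d$.

Let $w_*$ be an interior point of $\mathcal C$. Choose a simplex with vertices $w_0,\dots,w_4\in\mathcal C$ that contains a closed ball of some radius $r>0$ about $w_*$. Theorem 1, with $\varepsilon=r/2$, supplies Hamiltonians $H_j$ such that the quadruple of $e^{-itH_j}$ is within $rt$ of $tw_j$ for $0\le t\le1$.

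For a point $w=\sum_j\lambda_jw_j$ of the ball, written in barycentric coordinates, let $f(w)$ be the quadruple of the gate

$$\bigotimes_{j=0}^4e^{-i\lambda_jH_j}.$$

Capacities add under tensor products, by Proposition 3. Hence $|f(w)-w|\le r$. The map $f$ is continuous, because

$$K(e^{-i\lambda H_j})\subseteq K(e^{-i\mu H_j})+K(e^{-i(\lambda-\mu)H_j}),$$

and the last set lies within $O(|\lambda-\mu|)$ of the origin.

The map $w\mapsto w_*+w-f(w)$ sends the ball into itself. By Brouwer's theorem it has a fixed point, and there $f(w)=w_*$.

For Hamiltonians, let $f(w)$ be the quadruple of $\sum_j\lambda_jH_j$, with the terms acting on separate systems. This $f$ is affine and again satisfies $|f(w)-w|\le r$, so the same argument applies. ∎

### 6. Other Possibilities

One-way signalling does not depend on a free supply of entanglement. Harrow's coding theorem states that if an ensemble gains $C$ in Holevo information and $E$ in average entanglement, then the gate can asymptotically send messages at rate $C$ while producing entanglement at rate $E$ ([8]; see also [6], Theorem 2). By the proof of Proposition 3, a point $(x,y)\in K(U)$ with $0<x<y$ therefore gives unassisted forward signalling at rate $y-x$.

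Apply Theorem 1 to $\{0\le x\le y\le M+2\}$ with $\varepsilon\le\frac12$. This set contains $(1,M+2)$. The resulting gate signals forwards, unassisted, at rate at least $M$. Its backward capacity is at most $2\varepsilon$, even with free entanglement. The diagonal segment from the origin to $(M+1,M+1)$ gives instead an Entangler with $E_+\ge M$, whose other three capacities are at most $2\varepsilon$.

The Ratchet is large, since its construction uses up to $O(L^L)$ qubits. If a constant error is acceptable, a gate of optimal size up to a constant factor will do.

**Theorem 7.** *For every $g\ge1$ and every admissible $K\subseteq[-g,g]^2$, there is a gate $U$ on $O(g)$ qubits per side such that $K(U)$ is within $13$ of $K$. The implied constant is absolute.*

*Proof.* The gate takes one large step and then returns by many small ones. This idea comes from the gate of Harrow and Shor [6].

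Consider all pairs of integers $k=(\mu,\nu)$ for which the point $(\nu-\mu,\nu+\mu)\ln2$ lies within 1 of $K$. There are $O(g^2)$ pairs, and every point of $K$ is within 1 of one of these points.

For each $k$, take the map (5) without its flag, with $q=\mu\ln2$ and $e=\nu\ln2$. The same $O(g)$ qubits serve for all $k$, and unused qubits are left alone. This map takes its initial subspace unitarily onto its final subspace. Undo it one message qubit or one Bell pair at a time, in $|\mu|+|\nu|$ further steps.

We obtain, for each $k$, a cycle of subspaces joined by unitary maps. Label the steps of all the cycles by $\gamma$, so that there are $O(g^3)$ labels. Let $\gamma^+$ be the next label in the same cycle, $W_\gamma$ the step, and $P_\gamma$ the projector onto its initial subspace. Each $P_\gamma$ is a product of one-sided projectors and Bell projectors, and so is a local average.

By (6), the entropy change of a large step lies within 1 of $K$. That of a small step lies within $\ln2$ of the origin.

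Give each party a clock register holding a label, and put

$$P=\sum_\gamma|\gamma\gamma\rangle\langle\gamma\gamma|\otimes P_\gamma,\qquad U=\sum_\gamma|\gamma^+\gamma^+\rangle\langle\gamma\gamma|\otimes W_\gamma+(1-P).$$

Then $U$ is unitary and commutes with $P$.

The projector $P$ is a local average. Indeed, write each $P_\gamma$ as the expectation of a random local unitary $u_\gamma\otimes u'_\gamma$. Then

$$P=\Big(\sum_\gamma|\gamma\gamma\rangle\langle\gamma\gamma|\Big)\ \mathbb E\Big[\Big(\sum_\gamma|\gamma\rangle\langle\gamma|\otimes u_\gamma\Big)\otimes\Big(\sum_\gamma|\gamma\rangle\langle\gamma|\otimes u'_\gamma\Big)\Big].$$

The first factor is the mean of $Z^j\otimes Z^{-j}$ over $j$, where $Z$ is the phase operator of the clock. Hence $[P]\le2$ and $[1-P]\le4$.

On either side,

$$\delta_P(P\psi,\psi)=\|P\psi\|^2S(P\psi)-\langle P\psi,\Omega(\psi)\rangle.$$

Adding the same identity for $1-P$ gives, for unit $\psi$,

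$$\big|\sigma(\psi)-\|P\psi\|^2\sigma(P\psi)-\|(1-P)\psi\|^2\sigma((1-P)\psi)\big|\le6.$$

Apply this to $\psi$ and to $U\psi$. The terms containing $1-P$ are the same in both cases. Write $P\psi=\sum_\gamma|\gamma\gamma\rangle v_\gamma$ and use (1), noting that $U$ only permutes the labels. We find that $\sigma(U\psi)-\sigma(\psi)$ is within 12 of

$$\sum_\gamma\|v_\gamma\|^2\big(\sigma(W_\gamma v_\gamma)-\sigma(v_\gamma)\big).$$

The weights sum to at most one, so this point is within 1 of $K$.

Conversely, set both clocks to the large step of cycle $k$ and supply its extreme input. The entropy change is exactly $(\nu-\mu,\nu+\mu)\ln2$. ∎

The choice $K=\{0\le x\le y\le g\}$ gives $E_+,C_\to\ge g-O(1)$ and $E_-,C_\leftarrow=O(1)$, on $O(g)$ qubits. The diagonal segment gives $E_+\ge g-O(1)$ with the other three capacities bounded. These remove the logarithms from the separations in [6] and [7].

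The same tools apply to the particular gate of Harrow and Leung. It acts on two copies of $\mathbb C^{d+1}$. It exchanges $|00\rangle$ with $|\Phi\rangle=d^{-1/2}\sum_{j=1}^d|jj\rangle$ and fixes every vector orthogonal to both.

**Proposition 8.** *The signalling capacities of this gate are bounded independently of $d$, although $E_+\ge\ln d$.*

*Proof.* The input $|00\rangle$ gives $E_+\ge\ln d$. The operator $W=|\Phi\rangle\langle00|$ is a passage, and the gate is $1-2\Pi^-=e^{-i\pi\Pi^-}$.

Here $z(c)=(\ln d,\ln d)$ for every $c$. By (3), the two components of $\delta_W$ differ by $O(1)$ on unit vectors. By (2) and Lemma 5(a), so do those of $\delta_{\Pi^-}$. Integrating Lemma 5(d) over time $\pi$ gives $|y-x|=O(1)$ throughout the entropy region. Proposition 3 completes the proof. ∎

The total rate of simultaneous two-way signalling is at most $C_\to+C_\leftarrow$, so it is bounded as well.

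### 7. The Relativity Objection

It may be objected that a powerful Entangler which hardly signals comes close to action at a distance. None of the constructions above supplies such action, or the superluminal signals proposed in [1]. A Coupler is a joint operation on both systems, and nothing here says that it can be completed before light crosses the gap between them. A finite-dimensional gate that cannot signal at all, even in just one direction, is a product of local gates [2,4].

What fails is the approximate form of that statement for capacities. If dimensions are unrestricted, a small signalling capacity in one direction places no upper bound on the capacity in the other direction, or on the power to entangle or disentangle.

This is consistent with the small norm of the Ratchet. One use changes every state vector by at most $\|H\|$. Its large effect on entropy comes from shifting a small probability between branches whose entropies differ enormously.

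### 8. Conclusion

The entropy regions of finite-dimensional Couplers are dense among the admissible sets. Consequently, the closure of the set of capacity quadruples is precisely the cone given by

$$C_\to\le E_++E_-,\qquad C_\leftarrow\le E_++E_-.$$

Every interior point of this cone is attained, both by a gate and by a Hamiltonian. Up to an additive constant, every admissible region can also be realised with a number of qubits proportional to its distance from the origin at its farthest point.

Two matters are not settled here. One is which points with all four capacities positive are attained on the faces where either inequality becomes an equality. The other is how many qubits are really needed for the accuracy in Theorem 1.
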